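# A Decidability Dichotomy for Non-Punctual DatalogMTL with Stable Negation over the Rationals

Claude

*Autonomous unpublished manuscript*

## Abstract

DatalogMTL with negation under the stable model semantics is undecidable over the rational timeline, and Wałęga, Tena Cucala, Cuenca Grau, and Kostylev posed the problem of finding decidable fragments. We classify the programs without punctual intervals by the temporal operators allowed in positive recursion. Over $\mathbb Q$, reasoning is decidable exactly when recursion is confined to the past diamond or to the future diamond. Over $\mathbb Q_{\ge0}$, it is decidable exactly when recursion is confined to the past operators or to the future diamond. Negation and non-recursive operators are unrestricted, and models need not have finite variability. The decidable cases are PSpace-complete in data complexity and ExpSpace-complete in combined complexity, except that for recursive *since* our upper bounds are ExpTime and 2ExpTime. The negative half shows that banning punctuality, which makes metric temporal logic decidable, fails in the presence of least fixpoints, even if the only operator is a single box.

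## 1 Introduction

DatalogMTL (Brandt et al. 2018) is a rule language in which Datalog atoms may be prefixed with operators of metric temporal logic. Wałęga et al. (2023) equipped it with negation under the stable model semantics. The resulting language, DatalogMTL$^\neg$, can express rules such as

$$
\begin{aligned}
\mathit{Active}(x)&\leftarrow \mathit{Request}(x)\wedge\Diamond^-_{(0,15]}\mathit{Active}(x),\\
\mathit{Alarm}(x)&\leftarrow \mathit{Active}(x)\wedge \mathit{Suspicious}(x)\wedge\mathsf{not}\,\Diamond^-_{(0,10)}\mathit{Alarm}(x).
\end{aligned}
$$

The first rule keeps a session active while its requests are at most fifteen minutes apart. The second raises an alarm unless one was raised in the last ten minutes, and it cannot be stratified.

The original timeline of DatalogMTL is $\mathbb Q$. There, reasoning with positive or stratified programs is PSpace-complete in data complexity (Wałęga et al. 2019; Tena Cucala et al. 2021). With unstratified negation it is undecidable, even for a fixed forward-propagating program and bounded datasets. Wałęga et al. (2023), who proved this, recovered decidability by moving to the integers, and left open which fragments are decidable over the rationals.

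Their reduction copies information over exact distances by means of *punctual* intervals. Forbidding such intervals makes metric temporal logic decidable (Alur et al. 1996), so it is the natural restriction to try. A stable model, however, must also be a least fixpoint. We show that this requirement can reconstruct exact distances, and we determine for which sets of recursive operators it does.

Section 3 states the dichotomy, and Section 4 proves its negative half. Recursion in both temporal directions can test two time points for exact alignment. More surprisingly, recursion in a single direction through a box can force time points to become aligned *eventually*, which suffices for undecidability. Section 5 proves the positive half for a larger class, in which different parts of a program may recurse in different directions. It also revisits the undecidable setting of Wałęga et al.: without punctual intervals, every fixed forward-propagating program is decidable on bounded datasets, although no algorithm works for all such programs.

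## 2 Preliminaries

### 2.1 Programs and Stable Models

The *timeline* $\mathbb T$ is $\mathbb Q$ or $\mathbb Q_{\ge0}$. An interval $\varrho$ is non-empty and has rational or infinite endpoints $\varrho^-\le\varrho^+$, written in binary. It is *punctual* if $\varrho^-=\varrho^+$. *Metric atoms* are given by

$$M::=\top\mid\bot\mid P(\mathbf s)\mid\Diamond^-_\varrho M\mid\Box^-_\varrho M\mid M\,\mathcal S_\varrho\,M\mid\Diamond^+_\varrho M\mid\Box^+_\varrho M\mid M\,\mathcal U_\varrho\,M,$$

where $P(\mathbf s)$ is a function-free relational atom and $\varrho$ is non-negative.

An *interpretation* assigns an arbitrary set of ground relational atoms to each $t\in\mathbb T$. The atom $\Diamond^-_\varrho M$ (respectively $\Box^-_\varrho M$) holds at $t$ if $M$ holds at some (every) $t'\in\mathbb T$ with $t-t'\in\varrho$. The atom $M_1\mathcal S_\varrho M_2$ holds at $t$ if $M_2$ holds at some such $t'$ and $M_1$ holds throughout $(t',t)$. These are the *past* operators. The *future* operators $\Diamond^+,\Box^+,\mathcal U$ are their mirror images.

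A *program* $\Pi$ is a finite set of rules

$$H\leftarrow M_1\wedge\dots\wedge M_k\wedge\mathsf{not}\,M_{k+1}\wedge\dots\wedge\mathsf{not}\,M_m,$$

where $H$ is a relational atom or $\bot$. Rules are *safe*: each head variable occurs in a positive body atom, outside left operands of $\mathcal S$ and $\mathcal U$. We treat boxes in heads as abbreviations: $\Box^+_\varrho H\leftarrow B$ stands for $P'(\mathbf s)\leftarrow B$ and $H\leftarrow\Diamond^-_\varrho P'(\mathbf s)$ with $P'$ fresh, and symmetrically for $\Box^-$. A program is *forward-propagating* if it has no future operators after this expansion.

A *dataset* $\mathcal D$ is a finite set of facts $P(\mathbf c)@\varrho$. It is *bounded* if its intervals are. Variables range over the constants of $\Pi$ and $\mathcal D$ and one further constant. Over $\mathbb Q$, safety makes this equivalent to having infinitely many further constants.

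Fix an interpretation $\mathfrak T$ and evaluate all negated body atoms in it. Then $\mathcal D$ and the rules with relational heads define a monotone operator on interpretations. We call $\mathfrak T$ a *stable model* if it is the least fixpoint of this operator and satisfies no body of a rule with head $\bot$. This is the definition of Wałęga et al. (2023, Theorem 3.4 and Definition 3.5); see also Pollaci (2026). *Reasoning* is the problem of deciding whether $\Pi$ and $\mathcal D$ have a stable model.

We use two standard facts about monotone equations. The least solution is contained in every *pre-solution*, that is, every valuation containing its own image. It can also be computed by solving for some variables in terms of the others (Bekić's lemma), so naming a positive subformula by a fresh variable does not change it.

### 2.2 Slices and Thresholds

Let $I=\mathbb Q\cap[0,1)$. The $n$th *slice* of the timeline is $n+I$. For a proposition $P$, let $P(n)$ be the set of $x\in I$ such that $P$ holds at $n+x$. Inside a slice, intervals denote their intersections with $I$. A *down-set* is an initial segment of $I$, an *up-set* is a final segment, and a *threshold* is either of these. A *flag* is $\emptyset$ or $I$. A proposition is called a down-set, up-set, or flag if it is one in every slice.

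## 3 Fragments of DatalogMTL with Negation

**Definition 3.1.** A predicate $P$ *depends* on $Q$ if some rule has $P$ in its head and $Q$ in a positive body atom. A *component* is a strongly connected component of this relation. An operator occurrence in a positive body atom is *recursive* if its scope contains a predicate from the component of the rule's head.

For $O\subseteq\{\Diamond^-,\Box^-,\mathcal S,\Diamond^+,\Box^+,\mathcal U\}$, let $\mathcal L(O)$ be the class of programs without punctual intervals whose recursive operators all belong to $O$.

Datasets may still contain punctual intervals, and cycles through negation are unrestricted. The program in the introduction belongs to $\mathcal L(\{\Diamond^-\})$.

**Theorem 3.2.** *Reasoning in $\mathcal L(O)$ is decidable exactly in the following cases.*

| Timeline | Recursive operators | Data complexity | Combined complexity |
|---|---|---|---|
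| $\mathbb Q$ | $O\subseteq\{\Diamond^-\}$ or $O\subseteq\{\Diamond^+\}$ | PSpace-complete | ExpSpace-complete |
| $\mathbb Q_{\ge0}$ | $O\subseteq\{\Diamond^-,\Box^-\}$ or $O\subseteq\{\Diamond^+\}$ | PSpace-complete | ExpSpace-complete |
| $\mathbb Q_{\ge0}$ | $\mathcal S\in O\subseteq\{\Diamond^-,\Box^-,\mathcal S\}$ | PSpace-hard, in ExpTime | ExpSpace-hard, in 2ExpTime |

*In all other cases it is undecidable, already for programs that mention no operator outside $O$. This holds both for propositional programs with a fixed bounded dataset and for one fixed program.*

The theorem is proved in Section 5.4. Punctual intervals cannot be added to any decidable case, as they make even $\mathcal L(\emptyset)$ undecidable (Proposition 4.6).

## 4 Undecidable Fragments

Throughout this section, the timeline is arbitrary and $O$ contains a future operator. Over $\mathbb Q$, the mirror images of all results hold as well.

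### 4.1 Tilings and Their Layout

A *row system* consists of a finite set $\Gamma$ of tiles, a tile $\#\in\Gamma$, a relation $H\subseteq\Gamma^2$, and colourings $\mathit{top}$ and $\mathit{bot}$ of $\Gamma$ with $\mathit{top}(\#)=\mathit{bot}(\#)$. An *$H$-sequence* is an infinite sequence of tiles in which neighbours are related by $H$ and $\#$ occurs arbitrarily late. Cutting it after each $\#$ gives its *rows*.

The system is *solvable* if, in some $H$-sequence, all sufficiently late rows have the same length, and the top colour of the $i$th tile of each such row is the bottom colour of the $i$th tile of the next. By the pigeonhole principle, the sequence can then be taken to be periodic.

Solvability is undecidable, because it is undecidable whether a set of Wang tiles can tile some torus (Gurevich and Koryakov 1972). For the reduction, pair each Wang tile with the west colour of the first tile in its row. Let $H$ check that adjacent tiles match, that this colour is preserved, and that the row begins and ends with it.

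**Conventions.** We allow $\wedge$ and $\vee$ inside positive body atoms, since subformulas can be named by fresh propositions. A proposition $P$ is *guessed* by the rules $P\leftarrow\mathsf{not}\,\overline P$ and $\overline P\leftarrow\mathsf{not}\,P$.

A *condition* is a formula built with Boolean connectives and $\Diamond^+$. As $\Diamond^+_\varrho M$ is equivalent to $\top\,\mathcal U_\varrho M$ and to $\neg\Box^+_\varrho\neg M$, stratified rules with any one future operator can define the truth set of a condition. The condition can then be used in bodies, or *imposed* at all time points by a rule with head $\bot$.

Each of our programs guesses some propositions, imposes conditions on them, derives further propositions by positive rules, and imposes a *goal* on these. It has a stable model if and only if, for some permitted guess, the least fixpoint meets the goal.

**Ticks.** The dataset is $\{\mathit{Tick}@0,\mathit{Tick}_2@0\}$. We guess both propositions and impose

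$$\mathit{Tick}\leftrightarrow\neg\Diamond^+_{(0,1)}\mathit{Tick},\qquad \mathit{Tick}_2\leftrightarrow\neg\Diamond^+_{(0,2)}\mathit{Tick}_2 .$$

Ticks are at least $1$ apart. If $t$ is a tick, the condition at the points of $(t,t+1)$ gives a tick in $[t+1,t+1+\varepsilon)$ for every $\varepsilon>0$, so $t+1$ is a tick. Also $t-1$ is a tick if it lies in $\mathbb T$. Hence $\mathit{Tick}$ marks the integers, and likewise $\mathit{Tick}_2$ marks the even integers. The condition $\mathit{Odd}=\Diamond^+_{(0,1]}\mathit{Tick}_2$ holds exactly in the odd slices.

**Reading a neighbouring slice.** With $\pi$ ranging over $\mathit{Odd}$ and $\neg\mathit{Odd}$, put

$$\mathsf{Some}_\varrho P=\bigvee_\pi\big(\pi\wedge\Diamond^+_\varrho(\neg\pi\wedge P)\big),\qquad \mathsf{All}_\varrho P=\bigvee_\pi\big(\pi\wedge\Box^+_\varrho(\pi\vee P)\big).$$

Evaluated at $n+x$, these formulas say that some, respectively all, $y\le x$ belong to $P(n+1)$ if $\varrho=(0,1]$. They say the same about $y\ge x$ if $\varrho=[1,2)$. This gives the following formulas, all positive in $P$.

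- For a threshold $P$, the formula $\triangleright P$ has the value $P(n+1)$ in slice $n$. For a down-set it is $\mathsf{Some}_{[1,2)}P$ or $\mathsf{All}_{(0,1]}P$. For an up-set the two intervals are exchanged. Thus any future operator suffices.
- Similarly, any past operator gives $\triangleleft P$, with value $P(n-1)$. In slice $0$ of $\mathbb Q_{\ge0}$ its value is some flag.
- The flag $\mathsf{Some}\,P=\mathsf{Some}_{(0,1]}P\vee\mathsf{Some}_{[1,2)}P$ says that $P(n+1)\ne\emptyset$. It needs $\Diamond^+$.
- The flag $\mathsf{All}\,P=\mathsf{All}_{(0,1]}P\wedge\mathsf{All}_{[1,2)}P$ says that $P(n+1)=I$. It needs $\Box^+$, but can also be written with $\mathcal U$, as $\bigvee_\pi(\pi\wedge((\pi\vee P)\,\mathcal U_{(1,2]}\mathit{Tick}))$.

In the programs below, every derived proposition to which $\triangleright$ or $\triangleleft$ is applied is a threshold of a fixed kind. The rules and unions preserve this property, so it holds throughout the fixpoint iteration.

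**The layout.** The condition $\bigvee_\pi(\pi\wedge\Diamond^+_{(0,1)}(\pi\wedge P))$ says that $P$ holds later in the same slice. With it we can require a guessed proposition to be a down-set, an up-set, a flag, or a singleton in every slice.

In each slice $n$ we guess a tile, by flags, and points $a_n,h_n\in I$, by singletons. The flag $\mathit{Last}$ says that the tile is $\#$, and $\mathit{First}$ says that $a_n=0$. Put $b_n=1$ if $\mathit{Last}$ holds, and $b_n=a_{n+1}$ otherwise. We impose that the tiles form an $H$-sequence, that $a_n<h_n<b_n$, and that $\mathit{Last}$ implies $a_{n+1}=0$. Thus the intervals $[a_n,b_n)$ of each row partition $I$ from left to right.

We call the $i$th slice of the $j$th complete row the *cell* $(j,i)$, and write $a(j,i)$, $\mathit{top}(j,i)$, and so on. Expressions such as $x\ge a$ and $\mathit{top}=c$ denote the evident conditions.

For each threshold $Z$ determined by the layout, we also guess a threshold $\hat Z$ of the same kind and impose $\triangleright\hat Z\leftrightarrow Z$. In particular, this gives a proposition $\hat a$ with $\hat a(n+1)=\{a_n\}$. We obtain two tests that are positive in $P$:

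$$[Z\subseteq\triangleright P]=\mathsf{All}(\neg\hat Z\vee P),\qquad [a\in P]=\mathsf{Some}(\hat a\wedge\triangleleft P).$$

In slice $n$, they say that $Z(n)\subseteq P(n+1)$ and that $a_n\in P(n)$.

A solvable system has a *standard layout*. Its tiles form a periodic solution with rows of some length $k$, and a row begins in slice $0$. Its points satisfy $a(j,i)=(i-1)/k$ and $b(j,i)=i/k$, and $h(j,i)$ accumulates at both of these values as $j\to\infty$.

The programs below are propositional, with propositions indexed by tiles and colours. The indices can instead be read as variables, guarded by predicates that list the tiles and colours. Putting the row system into the dataset, as facts that hold at all times, then yields one fixed program. Each reduction thus gives both forms of undecidability in Theorem 3.2.

### 4.2 Recursion in Two Directions

**Theorem 4.1.** *If $O$ contains $\Diamond^+$ and a past operator, then reasoning in $\mathcal L(O)$ is undecidable.*

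*Proof.* A *partner* of the cell $(j+1,i)$ is a cell $(j,i')$ with $a(j,i')=a(j+1,i)$ and $\mathit{top}(j,i')=\mathit{bot}(j+1,i)$. If all sufficiently late cells have partners, then row lengths are eventually non-increasing, hence eventually constant, and the system is solvable. In a standard layout, all cells beyond the first row have partners. It therefore suffices to enforce the existence of partners.

Cells send queries to the preceding row, one after another from right to left, and each waits for an answer. We use flags $X,Z$ and, for each colour $c$, up-sets $Q_c,Q'_c,A_c,A'_c$:

$$
\begin{aligned}
Q'_c&\leftarrow X\wedge(\mathit{bot}=c)\wedge(x\ge a), & Q'_c&\leftarrow\neg\mathit{Last}\wedge\triangleright Q'_c,\\
Q_c&\leftarrow\mathit{Last}\wedge\triangleright Q'_c, & Q_c&\leftarrow\neg\mathit{Last}\wedge\triangleright Q_c,\\
A'_c&\leftarrow(\mathit{top}=c)\wedge[a\in Q_c]\wedge(x\ge a), & A'_c&\leftarrow\neg\mathit{First}\wedge\triangleleft A'_c,\\
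A_c&\leftarrow\mathit{First}\wedge\triangleleft A'_c, & A_c&\leftarrow\neg\mathit{First}\wedge\triangleleft A_c,\\
Z&\leftarrow(\mathit{bot}=c)\wedge[a\in A_c], & X&\leftarrow\mathit{Last}\vee(\neg\mathit{Last}\wedge\triangleright Z).
\end{aligned}
$$

The goal is $\mathit{Last}\to\triangleright Z$.

Throughout row $j$, the set $Q_c$ is the union of the sets $[a,1)$ over the cells of row $j+1$ that satisfy $X$ and have bottom colour $c$. Throughout row $j+1$, the set $A_c$ is the union of the sets $[a,1)$ over the cells of row $j$ with top colour $c$ and $a\in Q_c$. Thus each pair of consecutive rows gives a separate system of equations.

Suppose that all cells of row $j+1$ have partners. Then $X$ in a cell yields $Z$ in that cell, and hence $X$ in the preceding one. Since $X$ holds in the last cell, $Z$ holds in the first.

Suppose instead that $(j+1,i)$ has no partner, and let $p=a(j+1,i)$ and $c=\mathit{bot}(j+1,i)$. Let $X$ hold just in the cells with index at least $i$. Then all the sets $Q_d$ and $A_d$ lie in $[p,1)$, and $A_c\subseteq(p,1)$. So $Z$ is derived only in cells with index above $i$, which produces no new $X$. This is a pre-solution, so $Z$ fails in the first cell of row $j+1$, and the goal fails. ∎

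### 4.3 Recursion in One Direction

If information flows only from later rows to earlier ones, a query cannot be answered. We use instead the fact that a least fixpoint may reach the boundary of a cell only as a limit of contributions from infinitely many rows. One recursion will allow each boundary to move in only one direction. A second recursion can cross such a boundary only if it comes to rest.

**Theorem 4.2.** *If $O$ contains $\Box^+$ or $\mathcal U$, then reasoning in $\mathcal L(O)$ is undecidable.*

*Proof.* We use a down-set $D$, a flag $E$, and up-sets $V,V',B_c,B'_c$, with the rules

$$
\begin{aligned}
D&\leftarrow\triangleright D, &
D&\leftarrow\big[[0,a)\subseteq\triangleright D\big]\wedge(x\le h),\\
E&\leftarrow\big[(b,1)\subseteq\triangleright V\big], &
B'_c&\leftarrow E\wedge(\mathit{bot}=c)\wedge(x\ge b),\\
V'&\leftarrow E\wedge(x\ge h), &
V'&\leftarrow(\mathit{top}=c)\wedge\big[[b,1)\subseteq\triangleright B_c\big]\wedge\triangleright V\wedge(x>a),
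\end{aligned}
$$

and, for $Y=V$ and each $Y=B_c$,

$$Y'\leftarrow\neg\mathit{Last}\wedge\triangleright Y',\qquad Y\leftarrow\mathit{First}\wedge Y',\qquad Y\leftarrow\neg\mathit{First}\wedge\triangleright Y.$$

The goal is $D\wedge(\mathit{Tick}\vee V)$.

Let $V_j$ and $B_{c,j}$ be the values in the first slice of row $j$. Throughout row $j$ we have $\triangleright V=V_{j+1}$ and $\triangleright B_c=B_{c,j+1}$. Call $(j,i)$ *entered* if $(b(j,i),1)\subseteq V_{j+1}$, and *open* if $[b(j,i),1)\subseteq B_{\mathit{top}(j,i),\,j+1}$. The values form the least solution of

$$
\begin{aligned}
V_j&=\bigcup_{(j,i)\text{ entered}}[h(j,i),1)\ \ \cup\bigcup_{(j,i)\text{ open}}\big(V_{j+1}\cap(a(j,i),1)\big),\\
B_{c,j}&=\bigcup_{(j,i)\text{ entered},\ \mathit{bot}(j,i)=c}[b(j,i),1).
\end{aligned}\tag{1}
$$

The goal says that $D(n)=I$ for all $n$ and $(0,1)\subseteq V_j$ for all $j$.

Suppose that the system is solvable, and take a standard layout. If $[0,(i-1)/k)\subseteq D(n)$ for all $n$, then each cell $(j,i)$ adds $[0,h(j,i)]$ to $D$ in its own and all earlier slices. Hence $[0,i/k)\subseteq D(n)$ for all $n$. By induction, $D$ holds everywhere.

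Next, assume that $(i/k,1)\subseteq V_j$ for all $j$, which is trivial for $i=k$. Then all cells $(j,i)$ are entered. As the colours match, they are also open. So $V_j$ contains $[h(j',i),1)$ for every $j'\ge j$, and therefore contains $((i-1)/k,1)$. By downward induction, the goal is met.

Conversely, suppose that some layout meets the goal. Call $i$ *settled* if all sufficiently late rows have an $i$th cell and agree on $a(j,i)$. The index $1$ is settled. Rows read only from later rows, so a pre-solution defined from some row onwards bounds the least solution on those rows. Each of the next three claims is proved by exhibiting such a pre-solution that violates the goal.

**Claim 4.3.** *If $i$ is settled, then for all large $j$ we have $b(j+1,i)\le b(j,i)$, and $b(j+1,i)=b(j,i)<1$ implies $\mathit{top}(j,i)=\mathit{bot}(j+1,i)$.*

*Proof of Claim 4.3.* Call $j$ *bad* if it violates the claim, and suppose that infinitely many $j$ are bad. Consider only rows from which on $a(j,i)$ has its final value $p$. Let $j^*$ be the first bad index with $j^*\ge j$, and put

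$$m_j=\min\{h(j',i): j\le j'\le j^*\}>p.$$

Take $V_j=[m_j,1)$. Take $B_{c,j}=[b(j,i),1)$ if $c=\mathit{bot}(j,i)$, and $B_{c,j}=(b(j,i),1)$ otherwise. We check that this is a pre-solution of (1).

Since $m_{j+1}>p$, only cells $(j,i')$ with $i'\ge i$ are entered. So the first union for $V_j$ lies in $[h(j,i),1)\subseteq V_j$, and the union for $B_{c,j}$ lies in $B_{c,j}$.

If $j$ is not bad, the second union for $V_j$ lies in $V_{j+1}\subseteq V_j$. If $j$ is bad, then $b(j,i)<1$ and $b(j,i)\notin B_{\mathit{top}(j,i),j+1}$, so $(j,i)$ is not open. No cell $(j,i')$ with $i'<i$ is open either, since $b(j,i')<b(j,i)\le b(j+1,i)$. The second union therefore lies in $(b(j,i),1)\subseteq V_j$.

As $m_j>0$, this contradicts the goal. ∎

**Claim 4.4.** *If $b(j,i)$ is eventually non-increasing in $j$, then it is eventually constant.*

*Proof of Claim 4.4.* Suppose that it decreases strictly infinitely often. For large $j$, put $s_j=\sup_{j'\ge j}h(j',i)$. Only finitely many rows precede the next strict decrease, so $s_j<b(j,i)$. Also $s_{j+1}\le s_j$.

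Take $D=[0,s_j]$ throughout row $j$. Then $\triangleright D\subseteq D$. If a cell $(j,i')$ passes the test $[0,a)\subseteq\triangleright D$, then $a(j,i')\le s_j<b(j,i)$. Hence $i'\le i$, and $h(j,i')\le s_j$. So this is a pre-solution, and $s_j<1$ contradicts the goal. ∎

**Claim 4.5.** *Some index is not settled.*

*Proof of Claim 4.5.* Otherwise, choose $J_1<J_2<\cdots$ such that $a(j,i)$ and $a(j,i+1)$ have their final values $p_i$ and $p_{i+1}$ for all $j\ge J_i$. For $J_i\le j<J_{i+1}$, put

$$m_j=\min\{h(j',i):j\le j'<J_{i+1}\}\in(p_i,p_{i+1}).$$

The sequence $m_j$ is non-decreasing. Take $V_j=[m_j,1)$ and $B_{c,j}=I$. Since $m_{j+1}>p_i$, only cells $(j,i')$ with $i'\ge i$ are entered, so the first union in (1) lies in $V_j$. The second lies in $V_{j+1}\subseteq V_j$. This pre-solution contradicts the goal. ∎

Let $k$ be such that $1,\dots,k$ are settled and $k+1$ is not. By Claims 4.3 and 4.4, $b(j,k)$ is eventually constant. Its final value is $1$, as otherwise $k+1$ would be settled. So all late rows have exactly $k$ cells and the same boundaries. By Claim 4.3, the colours of their first $k-1$ tiles match, and their last tiles are $\#$. Hence the system is solvable. ∎

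The stable models built in Theorems 4.1 and 4.2 change their truth values a bounded number of times per time unit. Both theorems therefore hold under finite variability too.

For completeness, we record that the familiar undecidability of punctual metric logic needs no recursion.

**Proposition 4.6.** *If punctual intervals are allowed, reasoning is undecidable for programs without recursive operators.*

*Proof.* Now $\triangleright P=\Diamond^+_{[1,1]}P$ is available for arbitrary $P$. For each colour $c$, guess $M_c,N_c,C_c$ and impose

$$
\begin{aligned}
M_c&\leftrightarrow((x=a)\wedge(\mathit{bot}=c))\vee(\neg\mathit{Last}\wedge\triangleright M_c),\\
N_c&\leftrightarrow((x=a)\wedge(\mathit{top}=c))\vee(\neg\mathit{Last}\wedge\triangleright N_c),\\
C_c&\leftrightarrow(\mathit{Last}\wedge\triangleright M_c)\vee(\neg\mathit{Last}\wedge\triangleright C_c).
\end{aligned}
$$

Rows are finite, so these values are unique. Imposing $\mathit{First}\wedge C_c\to N_c$ says that all cells have partners, as in Theorem 4.1. ∎

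## 5 Decidable Fragments

**Definition 5.1.** A component is *forward* if the recursive operators in its rules are all past operators, and *backward* if they are all future operators. It is *finitary* if none of them is a box, and none is an $\mathcal S$ or $\mathcal U$ whose left operand mentions a predicate of the component.

A program without punctual intervals is *admissible over $\mathbb Q$* if each component is finitary and is forward or backward. It is *admissible over $\mathbb Q_{\ge0}$* if each component is either forward, or finitary and backward.

**Theorem 5.2.** *Reasoning with admissible programs is in ExpTime for data complexity and in 2ExpTime for combined complexity. If neither $\mathcal S$ nor $\mathcal U$ is recursive, it is in PSpace and ExpSpace, respectively.*

The proof has three steps. We first show that neighbouring slices interact only through finitely many thresholds. We then decide minimality inside one slice. Finally, we join slices into a stable model.

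Fix an admissible $\Pi$ and a dataset $\mathcal D$. We rescale time so that all finite endpoints in $\Pi$ are integers, and we treat ground atoms as propositions.

### 5.1 From Programs to Equations

A *local formula* is built from propositions with Boolean connectives and strict, non-metric temporal operators, evaluated over $(I,<)$ within one slice. Local operators are written without a subscript.

**Definition 5.3.** A *forward system* has one equation $X=e_X$ for each of its variables, which are divided into *inner variables* and *outputs*. Each $e_X$ is built with $\wedge$, $\vee$, and local operators from:

- inner variables;
- *inputs* $\triangleleft Y$, where $Y$ is an output;
- *frozen formulas* $\lceil\varphi\rceil$, where $\varphi$ is a local formula.

Outside frozen formulas, the equations of inner variables use only past operators. Each output is declared to be a down-set or an up-set, and its equation has a value of that kind whenever the inputs have their declared kinds. In slice $n$, the input $\triangleleft Y$ denotes $Y(n-1)$. Over $\mathbb Q_{\ge0}$, an initial value is prescribed for slice $0$. The system is *finitary* if, outside frozen formulas, it has no boxes and all left operands of $\mathcal S$ and $\mathcal U$ are frozen. *Backward systems*, with inputs $\triangleright Y$, are defined symmetrically.

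A *slice problem* consists of a forward system, a backward system, and a local formula called the *constraint*. The constraint and the frozen formulas may mention all variables, as well as propositions $\mathit{Data}_P$ that hold exactly where $\mathcal D$ asserts $P$. A *solution* is a valuation $\mathfrak T$ that satisfies the constraint everywhere and is the least solution of both systems when frozen formulas are evaluated in $\mathfrak T$.

**Lemma 5.4.** *One can construct a slice problem that has a solution if and only if $\Pi$ and $\mathcal D$ have a stable model. The construction takes exponential time, and polynomial time for fixed $\Pi$. The backward system is finitary, and over $\mathbb Q$ so is the forward system. If neither $\mathcal S$ nor $\mathcal U$ is recursive in $\Pi$, the equations use them only in frozen formulas.*

*Proof.* Replace $\bot$ in heads by a fresh proposition, which the constraint forbids. By induction along the dependency order, $\mathfrak T$ is then stable if and only if it satisfies the constraint and each component takes its least fixpoint when negated atoms *and the predicates of other components* are evaluated in $\mathfrak T$.

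Make each ground atom $P$ an inner variable of the system that matches the direction of its component. Its equation is the disjunction of $\lceil\mathit{Data}_P\rceil$ and the bodies of its rules.

Give each ground occurrence of a temporal operator an inner variable too, in the system that matches the direction of the operator. Negated atoms and predicates of other components are frozen. A non-recursive occurrence has frozen operands and is itself referred to only in frozen formulas. If it is a box, we first rewrite it as $\neg\Diamond\neg$. It remains to give equations whose least solution, for given values of the operands, is the truth set of the operator. Bekić's lemma and induction on non-recursive subformulas then prove correctness. We treat the past operators, as the future ones are symmetric.

Consider $M=X_1\mathcal S_\varrho X_2$. A witness for $M$ at $n+x$ that lies $d\ge1$ slices earlier has its position in

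$$W_d(x)=\{y\in I:d+x-y\in\varrho\}.$$

This set is empty if $d<\varrho^-$ or $d>\varrho^+$, and it is $I$ if $\varrho^-<d<\varrho^+$. It is $[0,x]$ or $[0,x)$ if $d=\varrho^-$, and it is $[x,1)$ or $(x,1)$ if $d=\varrho^+$. The last two cases are distinct because $\varrho$ is not punctual. Quantification over $W_d(x)$ is therefore expressible by local operators, and it defines a threshold.

Let $\mathsf{Full}(X)=\Box^-X\wedge X\wedge\Box^+X$. For $\varrho^+<\infty$ and $1\le d\le\varrho^+$, introduce the outputs

$$Y_{d,1}=\exists y\in W_d(x)\,(X_2\wedge\Box^+X_1)(y),\qquad Y_{d,i+1}=\mathsf{Full}(X_1)\wedge\triangleleft Y_{d,i}\quad(1\le i<d).$$

If $\varrho^+=\infty$, let $d$ range up to $d^*=\varrho^-+1$ instead, and add the disjunct $\mathsf{Full}(X_1)\wedge\triangleleft Y_{d^*,1}$ to the equation of $Y_{d^*,1}$. In the least solution, this flag accounts for all distances $d\ge d^*$. Now put

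$$X_M=e_0\vee\Big(\Box^-X_1\wedge\bigvee_d\triangleleft Y_{d,d}\Big).$$

Here $e_0$ covers witnesses in the current slice. It is $\bot$ if $\varrho^->0$, it is $X_2\vee(X_1\mathcal S X_2)$ if $0\in\varrho$, and it is $X_1\mathcal S X_2$ otherwise. All initial values are $\emptyset$. A diamond is the case $X_1=\top$, where the local $\mathcal S$ becomes $\Diamond^-$.

A recursive box $M=\Box^-_\varrho X_1$ occurs only over $\mathbb Q_{\ge0}$. For it we use

$$Y_{d,1}=\forall y\in W_d(x)\,X_1(y),\qquad Y_{d,i+1}=\triangleleft Y_{d,i},\qquad X_M=e_0\wedge\bigwedge_d\triangleleft Y_{d,d}.$$

In the three cases above, $e_0$ is now $\top$, $X_1\wedge\Box^-X_1$, and $\Box^-X_1$, respectively. If $\varrho^+=\infty$, the equation of $Y_{d^*,1}$ has the additional conjunct $\triangleleft Y_{d^*,1}$. All initial values are $I$. Given $X_1$, these equations have a unique solution, and it is the intended one.

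Finally, freeze every subexpression that is built from frozen formulas alone. The remaining claims follow by inspection. ∎

### 5.2 Minimality in a Single Slice

A *local system* consists of the inner equations of a forward or backward system, with its inputs regarded as frozen propositions. The *local problem* takes a local formula $\psi$ and some local systems. It asks for a valuation of $I$ in which $\psi$ holds everywhere and the variables of each system form its least solution, with frozen formulas evaluated in that valuation.

We use two published results. Emptiness of two-way alternating parity automata on infinite binary trees is decidable in time exponential in the numbers of states and priorities (Vardi 1998). Satisfiability of the temporal logic with strict *until* and *since* over $(\mathbb R,<)$, with arbitrary valuations, is in PSpace (Reynolds 2010).

**Lemma 5.5.** *The local problem is in ExpTime. It is in PSpace if the equations use $\mathcal S$ and $\mathcal U$ only in frozen formulas.*

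*Proof.* For the first bound, represent $0$ by the root of the infinite binary tree, and $I\setminus\{0\}$ by its right subtree in infix order. Label each node with its valuation and with whether it is a left or a right child. The points strictly between nodes $w<u$ are certain nodes on the path from $u$ to $w$, together with certain complete subtrees hanging off this path. Which ones they are is determined by the local shape of the path.

Hence $X_1\mathcal S X_2$ at $u$ is evaluated by the following game. Prover walks along a simple path to some $w<u$ and claims $X_2$ there. On the way, Refuter may challenge $X_1$ at an intermediate point on the path, or descend into one of the intermediate subtrees and challenge $X_1$ there. A player whose walk never ends loses. The other operators are similar. A variable is replaced by its equation, and Prover loses a play with infinitely many such replacements.

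This parity game has a constant number of priorities and evaluates the least solution. Negation is handled by dualising the game. So a two-way alternating automaton with polynomially many states can check, at every node, that $\psi$ holds and that the labels agree with the least solutions. Vardi's theorem gives the bound.

For the second bound, consider a local system with past operators; the other case is symmetric. We may assume that operators are applied only to variables. Let $N$ be the number of *modal atoms* $\Diamond^-Y$ and $\Box^-Y$ in the system.

We work over an arbitrary dense set $W\subseteq[0,1)$ of reals containing $0$, with a valuation $\mathfrak T$ of $W$. For $u\in W$, let $K(u)$ be the set of modal atoms true at $u$. For a set $K$ of modal atoms, let $\mathit{Cl}_u(K)$ be the least solution of the Boolean equations at $u$ when exactly the modal atoms in $K$ are deemed true. We claim that $\mathfrak T$ is the least solution if and only if the following two conditions hold.

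**(C1)** The set of variables true at each $u\in W$ is $\mathit{Cl}_u(K(u))$.

**(C2)** There is a set of real *marks* in $[0,1]$ such that every real in $[0,1)$ lies in $[r,r')$ for two consecutive marks $r<r'$. For each such pair, with $J=W\cap(r,r')$, there are sets $K_0\subseteq\dots\subseteq K_N$ of modal atoms such that:

1. each atom of $K_0$ is $\Diamond^-Y$ with $Y$ true at some point $\le r$;
2. each atom of $K_{j+1}\setminus K_j$ is either $\Diamond^-Y$, with $Y\in\mathit{Cl}_u(K_j)$ for points $u\in J$ arbitrarily close to $r$, or $\Box^-Y$, with $Y$ true at all points $\le r$ and $Y\in\mathit{Cl}_u(K_j)$ for all $u\in J$;
3. $K(u)\subseteq K_N$ for all $u\in J$.

Assume (C1) and (C2). By (C1), $\mathfrak T$ is a solution, so it contains the least solution $\mathfrak H$. If they differ, let the infimum of the points of difference lie in $[r,r')$, for consecutive marks $r<r'$. The valuations agree below $r$. By (C1), they also agree at $r$ if $r\in W$. Induction on $j$ shows that all atoms of $K_j$ hold in $\mathfrak H$ throughout $J$. By item 3 and (C1), the valuations agree on $J$, which is a contradiction.

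Conversely, let $\mathfrak T$ be the least solution. Then (C1) holds, since otherwise shrinking $\mathfrak T$ at $u$ to $\mathit{Cl}_u(K(u))$ would give a smaller pre-solution.

Fix a real $r\in[0,1)$. Let $K_0$ consist of all atoms permitted by item 1. Obtain $K_{j+1}$ by adding to $K_j$ all atoms that item 2 permits when $r'$ is sufficiently close to $r$. Then $K_{N+1}=K_N$. Choose $r'$ so close to $r$ that item 2 holds and that $Y\notin\mathit{Cl}_u(K_N)$ whenever $u\in J$ and $\Diamond^-Y\notin K_N$.

Shrink $\mathfrak T$ by intersecting it with $\mathit{Cl}_u(K_N)$ at each $u\in J$. In the result, every diamond outside $K_N$ is false on $J$. So is every box outside $K_N$, because its operand fails at a point $\le r$ or at points arbitrarily close to $r$. The result is therefore a pre-solution and must equal $\mathfrak T$. This proves item 3. To obtain the marks, start from $0$, pass repeatedly from $r$ to $r'$, and take suprema at limit stages. The claim follows.

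The set $W$, the endpoints, the marks, and the sets $K_j$ can be represented by propositions on $\mathbb R$. Each $\mathit{Cl}_u(K_j)$ is computed by a Boolean circuit of polynomial size, whose gates become further propositions. The density of $W$, conditions (C1) and (C2) for each system, and $\psi$ relativised to $W$ are then expressed by an until/since formula of polynomial size.

A valuation of $I$ solving the local problem gives a real model of this formula, with $W=I$. Conversely, a real model solves the problem over some possibly uncountable $W$. Assign to each true variable at each point the stage at which it is derived. Take a countable elementary substructure of the valuated order $W$ that contains, for every diamond true at one of its points, a witness of least stage. Local formulas keep their values. By induction on stages, all true variables remain derivable, since diamonds keep their witnesses and boxes range over fewer points. The substructure is countable and dense, with a least point and no greatest point, so it is isomorphic to $I$. Reynolds's theorem now applies. ∎

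### 5.3 Joining Slices

The *rulers* are the thresholds $[0,c)$ and $[0,c]$, where $c$ ranges over the fractional parts of the finite endpoints in $\mathcal D$. Let these endpoints lie in slices $n_0,\dots,n_1$, with $n_0=0$ over $\mathbb Q_{\ge0}$. In slice $n$, each $\mathit{Data}_P$ is a Boolean combination of rulers that is computable from $n$ in polynomial time. The combination is the same for all $n<n_0$, and the same for all $n>n_1$. We substitute it for $\mathit{Data}_P$.

An *interface* consists of the rulers and a threshold for each output. The interface $\sigma_n$ between slices $n$ and $n+1$ holds the forward outputs of slice $n$ and the backward outputs of slice $n+1$. A valuation of slice $n$ *links* $\sigma_{n-1}$ to $\sigma_n$ if:

- its rulers, inputs, and outputs agree with these interfaces;
- it satisfies the constraint and the output equations;
- its inner variables form the least solutions for these inputs.

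A *chain* is a sequence of slices linking consecutive interfaces.

Let $y_n$ be the backward part of $\sigma_n$. Keeping the frozen formulas of slice $n$ fixed gives a monotone map $g_n$ from backward inputs to backward outputs, with $y_{n-1}=g_n(y_n)$. The backward system is finitary, so its operators, and hence $g_n$, preserve directed unions. Put $g_{n,m}=g_{n+1}\circ\dots\circ g_m$. A chain over the whole timeline is then the least solution of the backward system if and only if

$$y_n=\bigcup_{m>n}g_{n,m}(\emptyset)\tag{2}$$

for all $n$. If (2) holds for $n$, it holds for $n-1$, so only large $n$ matter. Over $\mathbb Q$, the forward system gives the mirror condition. Over $\mathbb Q_{\ge0}$, it gives no condition beyond the initial values, by induction on $n$.

**Types.** A tuple of $s$ thresholds divides $I$ into at most $s+1$ convex *blocks* of points with the same memberships. A block is either a single point or a countable dense order, with or without each endpoint. The *type* of the tuple lists the blocks in order, with their memberships and with which of these five cases applies.

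By Cantor's theorem, two tuples have the same type if and only if an automorphism of $(I,<)$ maps one to the other. Types have polynomial size, are recognisable in polynomial time, and are defined by local formulas of polynomial size. Applying one automorphism to all slices of a chain yields a chain.

The difficulty with (2) is that no finite $m$ need suffice. A threshold $[0,p)$ may be reached only in the limit, and a type does not record how close to $p$ an approximation has come. We overcome this by using automorphisms to improve approximations.

A tuple is *compact* if each of its down-sets is $\emptyset$ or $[0,x]$, and each of its up-sets is $\emptyset$ or $[x,1)$, with $x\in I$. Every tuple is the directed union of the compact tuples it contains. A compact tuple contained in a directed union is contained in one of its members.

Let $\sigma$ be an interface with backward part $y$. A tuple $z\subseteq y$ is *cofinal* for $\sigma$ if every compact $o\subseteq y$ is contained in $\alpha(z)$ for some automorphism $\alpha$ that fixes each threshold of $\sigma$.

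A compact cofinal tuple always exists. Indeed, the pairs $(\sigma,o)$ with compact $o\subseteq y$ have finitely many types, and we can take the union of one $o$ for each type.

Cofinality depends only on the type of $(\sigma,z)$ and is decidable in polynomial space. For each such type of a pair $(\sigma,o)$, search for an extension to a type of $(\sigma,o,z')$ in which $o\subseteq z'$ and $(\sigma,z')$ has the type of $(\sigma,z)$.

A finite chain from $\sigma_n$ to $\sigma_m$, with $m>n$, is *grounded* if $g_{n,m}(\emptyset)$ is cofinal for $\sigma_n$. In the next lemma, all slices carry the data of the positions beyond $n_1$.

**Lemma 5.6.** *An interface $\sigma$ begins a right-infinite chain satisfying (2) if and only if there is an infinite sequence of types $\tau_0,\tau_1,\dots$ such that $\tau_0$ is the type of $\sigma$ and, for each $i$, some grounded chain begins with type $\tau_i$ and ends with type $\tau_{i+1}$.*

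*Proof.* Assume (2). For each $n$, a compact tuple that is cofinal for $\sigma_n$ is contained in some $g_{n,m}(\emptyset)$. The chain can therefore be cut into grounded chains.

Conversely, we build a chain from $\sigma$ in rounds. Before round $i$, it ends in an interface $\sigma_m$ of type $\tau_i$. A *task* is a pair $(n,o)$, where $\sigma_n$ has already been built and $o\subseteq y_n$ is compact. Each interface gives countably many tasks, so we can schedule them in such a way that each is treated in some round.

Let $(n,o)$ be the task of round $i$. We have $y_n=g_{n,m}(y_m)$, where $g_{m,m}$ is the identity, and $g_{n,m}$ preserves directed unions. Hence some compact $o'\subseteq y_m$ satisfies $o\subseteq g_{n,m}(o')$.

Take a grounded chain from type $\tau_i$ to type $\tau_{i+1}$. Apply an automorphism so that it begins with $\sigma_m$. Then apply another one, fixing $\sigma_m$, so that its cofinal tuple contains $o'$. Append the result. If it ends at $m'$, then

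$$o\subseteq g_{n,m}(o')\subseteq g_{n,m'}(\emptyset).$$

In the limit, every compact tuple contained in $y_n$ is contained in the right-hand side of (2). The reverse inclusion holds by monotonicity. ∎

*Proof of Theorem 5.2.* Construct the slice problem of Lemma 5.4. Whether some slice links interfaces of two given types is a local problem. The algorithm guesses the types of $\sigma_{n_0-1},\dots,\sigma_{n_1}$ one at a time, using a binary counter, and checks each link. It requires the rulers to have their actual type. Over $\mathbb Q_{\ge0}$, it also checks the initial values. It then checks the condition of Lemma 5.6 for the last type and, over $\mathbb Q$, the mirror condition for the first.

Every solution gives a successful computation. Conversely, given a successful computation, choose the first interface with the actual rulers. Attach the witnessing slices one by one, moving each by an automorphism to match the current interface. This preserves the rulers. Lemma 5.6 and its mirror image complete the chain to a solution.

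To check the condition of Lemma 5.6, consider the graph whose nodes are the types of pairs $(\sigma,z)$. It has an edge from the type of $(\sigma,z)$ to that of $(\sigma',z')$ if some slice links $\sigma$ to $\sigma'$ and its backward map sends $z'$ to $z$. This is again a local problem, with a second copy of the backward system. By the same gluing argument, grounded chains correspond to non-empty paths from a node with cofinal $z$ to a node with $z=\emptyset$. An infinite sequence of such paths exists if and only if a lasso of them does.

All these searches take space polynomial in the sizes of the slice problem and of $\mathcal D$, apart from calls to the local problem on instances of polynomial size. Lemmas 5.4 and 5.5 give the stated bounds. ∎

### 5.4 The Dichotomy and Forward-Propagating Programs

**Proposition 5.7.** *Over both timelines, reasoning in $\mathcal L(\emptyset)$ is PSpace-hard in data complexity and ExpSpace-hard in combined complexity, even for forward-propagating programs and bounded datasets.*

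*Proof.* The fact $\mathit{Tick}@0$ and the rule $\mathit{Tick}\leftarrow\mathsf{not}\,\Diamond^-_{(0,1)}\mathit{Tick}$ make the non-negative ticks exactly the natural numbers.

Encode a deterministic polynomial-space Turing machine in the usual way, with end markers, so that the next content of a cell is a function $\mathit{Step}$ of three adjacent contents. At time $0$, the dataset gives $\mathit{Step}$, the adjacency relation $\mathit{Next}$ on cells, and the initial contents $\mathit{Cell}(x,s)$. Use the rule

$$
\begin{aligned}
\mathit{Cell}(x_2,s)\leftarrow{}&\mathit{Tick}\wedge\bigwedge_{i=1}^3\Diamond^-_{(0,1]}\mathit{Cell}(x_i,s_i)\wedge{}\\
&\Diamond^-_{[0,\infty)}\big(\mathit{Next}(x_1,x_2)\wedge\mathit{Next}(x_2,x_3)\wedge\mathit{Step}(s_1,s_2,s_3,s)\big),
\end{aligned}
$$

and forbid the rejecting state. Then $\mathit{Cell}$ is empty before time $0$ and describes the $n$th configuration at time $n$.

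By induction on $n$, this remains true if each atom $\Diamond^-_{(0,1]}\mathit{Cell}(x_i,s_i)$ is replaced by its double negation, defined through a fresh predicate with domain guards. The resulting program has no recursive operator. For combined complexity, name exponentially many cells by tuples of bits, and define $\mathit{Next}$ and the blank tape by the standard non-temporal rules (Dantsin et al. 2001). ∎

*Proof of Theorem 3.2.* In the listed cases, all programs are admissible, so Theorem 5.2 and Proposition 5.7 apply.

Over $\mathbb Q$, every other set $O$ contains one of $\Box^+,\mathcal U,\Box^-,\mathcal S$, or contains both diamonds. It is covered by Theorem 4.2, its mirror image, or Theorem 4.1. Over $\mathbb Q_{\ge0}$, every other set contains $\Box^+$ or $\mathcal U$, or contains $\Diamond^+$ together with a past operator. It is covered by Theorem 4.2 or Theorem 4.1. ∎

We finally return to the setting in which Wałęga et al. (2023, Theorem 4.1) proved undecidability: a fixed forward-propagating program, bounded datasets, and the timeline $\mathbb Q$.

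**Theorem 5.8.** *For each fixed forward-propagating program $\Pi$ without punctual intervals, reasoning over $\mathbb Q$ on bounded datasets is in ExpTime. It is in PSpace if $\mathcal S$ is not recursive in $\Pi$. If such a program is part of the input, the problem is undecidable.*

*Proof.* The last statement is the mirror image of Theorem 4.2. For the others, fix $\Pi$ and form the equations of Lemma 5.4, including those for recursive boxes. There is no backward system.

All operators look into the past, and no fact of $\mathcal D$ precedes slice $n_0$. Hence an interpretation is stable if and only if both of the following hold:

- its restriction to $(-\infty,n_0)$ is a stable model, on that interval, of $\Pi$ and the empty dataset;
- its slices $n\ge n_0$ solve the slice problem, with the initial inputs set to the values that the outputs are intended to have for that restriction.

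By safety, the restriction satisfies only atoms over the constants of $\Pi$. The intended value of an output is thus unchanged if all other constants in it are renamed to a single one. So the initial inputs are determined by a tuple of thresholds whose length is independent of $\mathcal D$.

The set of tuples that can occur is independent of $\mathcal D$ and $n_0$. It is also closed under automorphisms of $I$. Indeed, applying one automorphism to every slice commutes with integer translations, and so preserves the semantics of all operators in $\Pi$. This set is therefore described by a finite list of types that depends only on $\Pi$.

Build this list into the algorithm of Theorem 5.2, and use it in place of the condition on the left end of the chain. ∎

## 6 Related Work

DatalogMTL$^\neg$, its undecidability over $\mathbb Q$, and the problem addressed here are due to Wałęga et al. (2023). Pollaci (2026) recovered its stable models through approximation fixpoint theory. The algorithms for positive and stratified programs rely on models that are constant on the cells of a fixed grid (Wałęga et al. 2019; Tena Cucala et al. 2021), a property that stable models lack. Metric equilibrium logic (Becker et al. 2024) is interpreted over discrete traces. We know of no earlier decidable fragment of DatalogMTL over the rationals that combines metric operators with unrestricted cycles through negation.

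Non-punctual metric logic without fixpoints is decidable (Alur et al. 1996), also without finite variability (Hirshfeld and Rabinovich 2004). Several of our tools come from this line of work. Lutz et al. (2005) reduce metric logics to Reynolds's theorem, and Ouaknine et al. (2009) compare unit intervals by stacking them. Our types are a form of the regions of Alur and Dill (1994), and the coding of $\mathbb Q$ in the binary tree is due to Rabin (1969). Grounded chains adapt the breakpoints of Miyano and Hayashi (1984). Cofinality is what we add in order to handle obligations that cannot all be discharged by any finite time.

The closest negative results concern one-clock alternating timed automata. Parys and Walukiewicz (2012) showed that banning punctual guards does not remove undecidability over infinite words. Those automata can test the same clock value repeatedly, whereas a metric operator applies a single interval to each witness. For two-way automata, Krishna et al. (2021) obtained decidability by restricting adjacent intervals and excluding resets from loops, which recursion through a metric operator would need. The idea of using a liveness requirement to make a simulation eventually exact appears in Ouaknine and Worrell (2006), where punctual constraints are available. In Theorem 4.2, the alignment itself is produced by the least fixpoint.

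## 7 Conclusion and Future Work

We have determined, for every set of recursive operators and for both dense timelines, whether non-punctual DatalogMTL$^\neg$ is decidable. Recursion in one direction is decidable if it looks towards a first time point, or if its derivations are finite. Allowing both directions, or a box that looks towards an unbounded end of time, makes it undecidable. Without recursive *since*, the decidable fragments have the same complexity as positive DatalogMTL.

One complexity gap remains. For recursive *since* over $\mathbb Q_{\ge0}$, our bounds are PSpace and ExpTime in data complexity, and ExpSpace and 2ExpTime in combined complexity. A PSpace algorithm for the general local problem of Lemma 5.5 would close it. It would also be useful to know which restricted uses of punctual intervals can be added to admissible programs.
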